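\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\pl}{\partial}

\title{A direct proof of asymptotic optimality for a multiclass queue\\ under heavy traffic with model uncertainty}
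\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a multiclass M/M/1 queue with finite buffers in heavy traffic. It is controlled by scheduling and rejections, and an adversary may distort its rates at a relative entropy price. Cohen (2019) proved that the value of this problem converges to that of a one-dimensional stochastic differential game, and that a $c\mu$-type policy with a rejection cut-off is asymptotically optimal. We give a short proof of this theorem. The adversary is optimized out of the generator of the queue in closed form, and the lower and upper bounds follow by inserting two explicit test functions into the resulting operator. No weak convergence, time change, Skorokhod map or truncation of the adversary is needed. The convergence is uniform in the initial state, and the loss of the policy is at most linear in its safety margin.

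\medskip\noindent{\bf Keywords:} multiclass M/M/1, finite buffers, heavy traffic, model uncertainty, perturbed test function, state-space collapse.
\end{abstract}

\section{Introduction}

One server works on $I$ classes of customers, and each class waits in a finite buffer of its own. A decision maker (DM) divides the server's effort among the classes and may turn arrivals away. She pays for holding customers and for rejecting them. The system is critically loaded and is observed on the diffusion scale, and the DM does not trust her estimates of the arrival and service rates.

When the rates are known, this queueing control problem (QCP) was solved asymptotically by Atar and Shifrin \cite{AS}. Their admission rule is related to that of Plambeck, Kumar and Harrison \cite{PKH}, and a moderate-deviation counterpart appears in \cite{AC}. Uncertain rates were introduced by Cohen \cite{C1}, whose DM minimizes a cost of the form
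\[
\sup_{\Q}\Big\{\E^{\Q}\int_0^\infty e^{-\varrho t}\big(\hat h\cdot\hat X(t)\,dt+\hat r\cdot d\hat R(t)\big)-L(\Q)\Big\}.
\]
Here $\hat X$ and $\hat R$ are the scaled queue lengths and rejections, and $L$ is a weighted, discounted relative entropy with respect to a reference model. Cohen and Saha \cite{CS} later treated the generalized $c\mu$ rule, with convex holding costs and more general divergences, in a model without admission control.

The associated Brownian control problem (BCP), in the sense of Harrison \cite{Har}, is a game. It was reduced to one dimension and solved in \cite{C2}. The main theorem of \cite{C1} states that the value of the QCP converges to the value $V$ of this game, and that the policy of \cite{AS}, with the cut-off supplied by the game, is asymptotically optimal. That policy gives the lowest priority to the cheapest class whose buffer is not nearly full, and rejects one designated class when the workload is above the cut-off.

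The proof in \cite{C1}, the only one we know of, rests on weak convergence. For the lower bound, time is stretched to make the controls tight, as in \cite{MK,BG}. A limit is extracted, the time change is undone, and the limiting noise is identified as a Brownian motion. The upper bound needs a priori estimates on the adversary, tightness, a pathwise state-space collapse argument adapted from \cite{AS}, truncation and coupling of intensities, and lower semicontinuity of the penalty.

The proof below stays in the $n$-th system throughout. It has three ingredients.
\begin{enumerate}
\item For a given test function, the adversary's best response is a one-variable maximization with an explicit solution. Hence a pointwise inequality for an explicit operator $\calG^n$ bounds the cost, however large the adversary's intensities may be.
\item Applied to $V$, this operator gives the Hamilton--Jacobi--Bellman (HJB) operator of the game plus a term that depends on which class is in service. An explicit corrector of size $n^{-1/2}$ cancels that term. This yields the lower bound.
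\item Under the policy, a queue that lies above its target level is served faster than it is fed, except in one corner of the state space. A few cubic terms turn this fact into a Lyapunov function that accounts for state-space collapse, buffer overflows and arbitrary initial states. This yields the upper bound.
\end{enumerate}
As in \cite{C1}, we take the solution of the limiting game from \cite{C2}; see Proposition \ref{prop:hjb}. That result concerns only a one-dimensional Brownian problem. We use no result of \cite{C1} or \cite{AS}.

The general devices are well known. The duality between entropy and exponentials is central to \cite{DE}, and limits of exponential generators are studied in \cite{FK}. Correctors, and the compactness argument of Lemma \ref{lem:exp}, belong to the perturbed test function method \cite{Ku,Ev}. Solutions of limiting HJB equations have been evaluated along prelimit queueing models in \cite{AMR,AG,BGH,ACR}, and state-space collapse is derived from Lyapunov drift in \cite{ES}. Our contribution is the choice of test functions that make these devices sufficient for the present theorem.

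Sections \ref{sec:model} and \ref{sec:bcp} describe the QCP and the limiting game. Section \ref{sec:main} states and proves the theorem (Theorem \ref{thm:main}). Section \ref{sec:out} mentions what is left open, and Section \ref{sec:proofs} contains the proofs of two routine lemmas.

\subsection{Notation}
We write $[I]=\{1,\dots,I\}$, $s^+=\max\{s,0\}$ and $s\wedge t=\min\{s,t\}$. The standard basis of $\R^I$ is $e_1,\dots,e_I$, and inequalities between vectors are componentwise. The symbol $\pl_i$ stands for $\pl/\pl x_i$. The letter $C$ denotes a constant that may change from line to line. It depends only on the data of the model, and never on $n$ or on the small parameters $\eta$ and $\delta$.

\section{The queueing model}\label{sec:model}

\subsection{The reference model}
Under the reference measure $\PP^n$, the arrival processes $A^n_i$ and the potential service processes $S^n_i$, $i\in[I]$, are independent Poisson processes with rates
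\begin{equation}\label{rates}
\la^n_i=n\la_i+\sqrt n\,\hat\la_i+o(\sqrt n),\qquad \mu^n_i=n\mu_i+\sqrt n\,\hat\mu_i+o(\sqrt n).
\end{equation}
Here $\la_i,\mu_i>0$, and the loads $\rho_i=\la_i/\mu_i$ satisfy $\sum_i\rho_i=1$. Buffer $i$ has capacity $\hat b_i\sqrt n$, where $\hat b_i>0$. Put
\[
\calX=\prod_{i}[0,\hat b_i],\qquad \calX^n=\calX\cap n^{-1/2}\mathbb Z^I,\qquad \U=\Big\{u\in[0,1]^I:\sum_iu_i\le1\Big\}.
\]
A control is a pair $(U,R)$, in which $U(t)\in\U$ is the allocation of effort and $R_i(t)$ counts class-$i$ rejections. Given a scaled initial state $x\in\calX^n$, the departures, scaled rejections and scaled queue lengths are
\[
D^n_i(t)=S^n_i\Big(\int_0^tU_i(s)ds\Big),\qquad \hat R=n^{-1/2}R,\qquad \hat X^n=x+n^{-1/2}(A^n-D^n)-\hat R.
\]

\begin{definition}
The control $(U,R)$ is \emph{admissible} if
\begin{enumerate}
\item[(i)] it is right-continuous with left limits and adapted to the filtration $\{\mathcal F^n_t\}$ generated by $(A^n,D^n)$;
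\item[(ii)] each $R_i$ is a counting process;
\item[(iii)] $U_i(t)=0$ whenever $\hat X^n_i(t)=0$, and $\hat X^n(t)\in\calX$ for all $t$.
\end{enumerate}
\end{definition}

Under an admissible control, $A^n_i$ and $D^n_i$ have $\PP^n$-intensities $\la^n_i$ and $\mu^n_iU_i$, and no two of these $2I$ processes jump together. One may also require that rejections occur only at arrival instants. The policy below has this property and the lower bound does not use it.

\subsection{The optimization problem with model uncertainty}
Knowing the control, the adversary, or \emph{maximizer}, selects positive, predictable, locally integrable processes $\psi_{1,i},\psi_{2,i}$. These specify a probability measure $\Q$ whose density on $\mathcal F^n_t$ is $\prod_iZ_{1,i}(t)Z_{2,i}(t)$, where
\begin{align*}
\log Z_{1,i}(t)&=\int_0^t\log(\psi_{1,i}/\la^n_i)\,dA^n_i-\int_0^t(\psi_{1,i}-\la^n_i)\,ds,\\
\log Z_{2,i}(t)&=\int_0^t\log(\psi_{2,i}/\mu^n_i)\,dD^n_i-\int_0^t(\psi_{2,i}-\mu^n_i)U_i\,ds .
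\end{align*}
Every choice that defines a probability measure is allowed, and in particular every bounded one. Under $\Q$, the processes $A^n_i$ and $D^n_i$ have intensities $\psi_{1,i}$ and $\psi_{2,i}U_i$; see \cite[Chapter VI]{Br}. With $\ell(\psi,\la)=\psi\log(\psi/\la)-\psi+\la\ge0$, the maximizer's penalties are
\begin{equation}\label{pen}
L_{1,i}=\E^\Q\int_0^\infty e^{-\varrho t}\ell(\psi_{1,i},\la^n_i)\,dt,\qquad
L_{2,i}=\E^\Q\int_0^\infty e^{-\varrho t}\ell(\psi_{2,i},\mu^n_i)U_i\,dt .
\end{equation}
These are the discounted Kullback--Leibler divergences $\E^\Q\int_0^\infty\varrho e^{-\varrho t}\log Z_{j,i}(t)\,dt$ in compensated form.\footnote{The display that introduces the service penalty in \cite{C1} has $U_i\,dt$ as the outer integrator. The expressions with which that paper works (see its Section 4.3.1), and which lead to its constant $\eps$, are \eqref{pen}. We take them as the definition.}

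Fix a discount rate $\varrho>0$, cost vectors $\hat h,\hat r\in(0,\infty)^I$ and ambiguity parameters $\kappa_{j,i}>0$. The cost and the value are
\begin{align*}
J^n(x,U,R,\Q)&=\E^\Q\int_0^\infty e^{-\varrho t}\big(\hat h\cdot\hat X^n\,dt+\hat r\cdot d\hat R\big)-\sum_i\Big(\frac{L_{1,i}}{\kappa_{1,i}}+\frac{L_{2,i}}{\kappa_{2,i}}\Big),\\
V^n(x)&=\inf_{(U,R)}\sup_{\Q}J^n(x,U,R,\Q),
\end{align*}
with the convention that $J^n=-\infty$ if some penalty is infinite.

\section{The BCP}\label{sec:bcp}

\subsection{The reduced stochastic differential game}
Let $\theta_i=1/\mu_i$ and $b=\theta\cdot\hat b$, and define $m$, $\sigma>0$ and $\eps$ by
\begin{equation}\label{coef}
m=\sum_i\theta_i(\hat\la_i-\rho_i\hat\mu_i),\qquad \sigma^2=2\sum_i\la_i\theta_i^2,\qquad \eps\sigma^2=\sum_i\la_i\theta_i^2(\kappa_{1,i}+\kappa_{2,i}).
\end{equation}
The least costs of holding and of rejecting work are
\[
h(w)=\min\{\hat h\cdot x:x\in\calX,\ \theta\cdot x=w\},\qquad r=\min_i\hat r_i\mu_i .
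\]
Fix a class $i^*$ with $\hat r_{i^*}\mu_{i^*}=r$.

In the reduced game started from $w\in[0,b]$, the minimizer chooses a filtered probability space with a standard Brownian motion $B$. She also chooses adapted, nonnegative, nondecreasing, right-continuous processes $Y,R$ that keep $X(t)=w+mt+\sigma B(t)+Y(t)-R(t)$ in $[0,b]$. The maximizer then chooses a Girsanov measure $\Q$ that gives $B$ a progressively measurable drift $\psi$. Under the original measure, $\psi$ must satisfy Novikov's condition and $\E\int_0^\infty e^{-\varrho t}\psi^2dt<\infty$. The value is
\[
V(w)=\inf_{(Y,R)}\sup_\Q\E^\Q\int_0^\infty e^{-\varrho t}\Big[\Big(h(X)-\frac{\psi^2}{2\eps}\Big)dt+r\,dR\Big].
\]

\subsection{Properties of the game}
Set
\[
\calA f=\tfrac12\sigma^2f''+mf'+\tfrac12\eps\sigma^2(f')^2-\varrho f .
\]
We need the following extension of the Harrison--Taksar free boundary problem \cite{HT}, and nothing else about the game.

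\begin{proposition}[{\cite[Theorem 3.1]{C2}}]\label{prop:hjb}
The function $V$ belongs to $C^2[0,b]$ and solves
\[
(\calA V+h)\wedge V'\wedge(r-V')=0\ \text{ in }(0,b),\qquad V'(0)=0,\qquad V'(b)=r .
\]
If $\beta\in(0,b]$ is the first point at which $V'=r$, then $\calA V+h=0$ on $[0,\beta]$ and $V'=r$ on $[\beta,b]$.
\end{proposition}

In particular, $\calA V+h\ge0$ and $0\le V'\le r$ on $[0,b]$. We extend $V$ to a $C^2$ function on $\R$ and put $\bar V(x)=V(\theta\cdot x)$.

\section{Asymptotic analysis}\label{sec:main}

From now on, whenever $x$ denotes a state, we write
\[
y_i=\theta_ix_i,\qquad w=\theta\cdot x=\sum_iy_i
\]
for the work in buffer $i$ and the total workload.

\subsection{Nearly optimal policy}

\subsubsection{The minimizing curve}
Label the classes so that $\hat h_1\mu_1\ge\dots\ge\hat h_I\mu_I$. Let $\bar\delta=\frac12\min_i\hat b_i$, fix a safety margin $\delta\in(0,\bar\delta]$, and set
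\[
\hat a_i=\hat b_i-\delta,\qquad \alpha_i=\sum_{j>i}\theta_j\hat a_j\quad(0\le i\le I),\qquad a=\beta\wedge\alpha_0 .
\]
Then $a\ge\beta\wedge(b/2)$ and $0\le\beta-a\le\delta\sum_j\theta_j$. If work is poured into the buffers in the order $I,I-1,\dots,1$, up to the levels $\hat a_i$, then buffer $i$ receives
\[
g_i(w)=(w-\alpha_i)^+\wedge\theta_i\hat a_i .
\]
For $\delta=0$ this greedy filling solves the linear program that defines $h(w)$. The margin changes each $g_i$ by at most $\delta\sum_j\theta_j$. Therefore, for $x\in\calX$,
\begin{equation}\label{hold}
y_i\le g_i(w)\ \text{ for all }i\qquad\Longrightarrow\qquad \hat h\cdot x\le h(w)+C\delta .
\end{equation}

\subsubsection{The candidate policy and the main theorem}
The policy is that of \cite[Section 4.1.2]{C1}, where the margin is called $\delta_0$.

\emph{Rejections.} A class-$i$ arrival that finds the system in state $x$ is rejected if $x_i+n^{-1/2}>\hat b_i$, or if $i=i^*$ and $w\ge a$. Let $z^n_i(x)\in\{0,1\}$ be the indicator of this condition.

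\emph{Service.} The low priority class is $\calL(x)=\max\{i:x_i<\hat a_i\}$, with $\calL(x)=I$ if $x\ge\hat a$. Let $\calH(x)=\{i\ne\calL(x):x_i>0\}$. If $\calH(x)$ is not empty, the allocation is
\[
u_i(x)=\frac{\rho_i}{\sum_{k\in\calH(x)}\rho_k}\ \text{ for }i\in\calH(x),\qquad u_i(x)=0\ \text{ otherwise}.
\]
If $\calH(x)$ is empty and $x\neq0$, the only nonempty class receives all the effort. Finally, $u(0)=0$.

These rules define an admissible control $(U^{n,\delta},R^{n,\delta})$.

\begin{theorem}\label{thm:main}
The values converge uniformly:
\begin{equation}\label{conv}
\lim_{n\to\infty}\max_{x\in\calX^n}|V^n(x)-V(\theta\cdot x)|=0 .
\end{equation}
Moreover, there is a constant $C$ such that, for every $\delta\in(0,\bar\delta]$,
\begin{equation}\label{upper}
\limsup_{n\to\infty}\max_{x\in\calX^n}\Big[\sup_\Q J^n(x,U^{n,\delta},R^{n,\delta},\Q)-V(\theta\cdot x)\Big]\le C\delta .
\end{equation}
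\end{theorem}

\begin{remark}
This contains Theorem 4.1 of \cite{C1}. That theorem assumes $\theta^n\cdot\hat X^n(0)\to x_0$, with $\theta^n_i=n/\mu^n_i$. Since $\theta^n\to\theta$ and $\calX$ is bounded, $V(\theta\cdot\hat X^n(0))\to V(x_0)$. The error in \eqref{upper} is written there as a modulus evaluated at $\beta-a$, and is shown to vanish as the margin tends to zero. If $\beta=b$, then $\beta-a=\delta\sum_j\theta_j$, so our bound is a linear modulus. If $\beta<b$, then $a=\beta$ for all small $\delta$, which is why we express the error through $\delta$. In both cases, letting $\delta=\delta_n\to0$ slowly enough gives an asymptotically optimal sequence of policies.
\end{remark}

We shall prove \eqref{upper} and
\begin{equation}\label{lower}
\liminf_{n\to\infty}\min_{x\in\calX^n}\big[V^n(x)-V(\theta\cdot x)\big]\ge0 .
\end{equation}
As $\delta$ is arbitrary, these two bounds give \eqref{conv}. The policy enters the proof only through the next lemma, in which $\rho_{\min}=\min_i\rho_i$.

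\begin{lemma}\label{lem:pol}
Let $\calK$ be the set of $(x,u,z)\in\calX\times\U\times\{0,1\}^I$ such that, for all $i$:
\begin{enumerate}
\item[\rm(K1)] if $w>0$, then $\sum_ju_j=1$;
\item[\rm(K2)] if $y_i>g_i(w)$, then $u_i\ge\rho_i+\rho_{\min}^2$, unless $i=I$ and $x\ge\hat a$;
\item[\rm(K3)] if $w>a$, then $z_{i^*}=1$;
\item[\rm(K4)] if $z_i=1$, then either $x_i\ge\hat b_i-\delta/2$, or $i=i^*$ and $w\ge a$.
\end{enumerate}
Then $\calK$ is closed. If $n^{-1/2}\le\delta/2$, it contains $(x,u(x),z^n(x))$ for all $x\in\calX^n$.
\end{lemma}

\begin{proof}
Each requirement says that an open condition implies a closed one, so $\calK$ is closed. The policy clearly satisfies (K1), (K3) and (K4). For (K2), let $y_i>g_i(w)$. Then $x_i>0$, and $x_i>\hat a_i$ or $y_i>w-\alpha_i$. In the first case $\calL(x)\ne i$, unless $i=I$ and $x\ge\hat a$. In the second case $\sum_{j>i}y_j\le w-y_i<\alpha_i$, so $x_j<\hat a_j$ for some $j>i$, and $\calL(x)>i$. Apart from the stated exception, then, $i\in\calH(x)$ and $u_i(x)\ge\rho_i/(1-\rho_{\calL(x)})\ge\rho_i+\rho_{\min}^2$.
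\end{proof}

\subsection{Reduction to pointwise inequalities}
For $\la,\kappa>0$ and $\Delta\in\R$, differentiation gives
\begin{equation}\label{dual}
\max_{\psi>0}\Big\{\psi\Delta-\frac1\kappa\ell(\psi,\la)\Big\}=\la\,\frac{e^{\kappa\Delta}-1}{\kappa},\qquad\text{attained at }\psi=\la e^{\kappa\Delta}.
\end{equation}
Let $F:\R^I\to\R$, and let $z\in\{0,1\}^I$ indicate the classes being rejected. At a class-$i$ arrival or departure, $F(\hat X^n)+\hat r\cdot\hat R$ changes by
\[
\Delta_{1,i}=(1-z_i)\big[F(x+n^{-1/2}e_i)-F(x)\big]+z_in^{-1/2}\hat r_i,\qquad
\Delta_{2,i}=F(x-n^{-1/2}e_i)-F(x),
\]
respectively. In view of \eqref{dual}, we define
\[
\calG^nF(x,u,z)=\sum_i\Big[\la^n_i\frac{e^{\kappa_{1,i}\Delta_{1,i}}-1}{\kappa_{1,i}}+u_i\mu^n_i\frac{e^{\kappa_{2,i}\Delta_{2,i}}-1}{\kappa_{2,i}}\Big]+\hat h\cdot x-\varrho F(x).
\]

\begin{lemma}[verification]\label{lem:ver}
Fix $n$, $F\in C^1(\R^I)$ and $c\in\R$.
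\begin{enumerate}
\item[\rm(i)] Suppose that $\calG^nF(x,u,0)\ge c$ on $\calX^n\times\U$, and that $\pl_iF\le\hat r_i$ on $\prod_j[0,\hat b_j+n^{-1/2}]$ for all $i$. Then $V^n\ge F+c/\varrho$ on $\calX^n$.
\item[\rm(ii)] Suppose that $\calG^nF(x,u(x),z^n(x))\le c$ on $\calX^n$. Then $J^n(x,U^{n,\delta},R^{n,\delta},\Q)\le F(x)+c/\varrho$ for all $x\in\calX^n$ and all $\Q$.
\end{enumerate}
\end{lemma}

We apply this lemma to functions of the form $F+n^{-1/2}\chi$. The terms of order $\sqrt n$ and of order $1$ in $\calG^n(F+n^{-1/2}\chi)$, the latter for $z=0$, have coefficients
\begin{align*}
\calB F(x,u,z)&=\sum_i\big[(\la_i-\mu_iu_i)\pl_iF+\la_iz_i(\hat r_i-\pl_iF)\big],\\
\calC(F,\chi)(x,u)&=\sum_i\Big[(\la_i-\mu_iu_i)\pl_i\chi+(\hat\la_i-\hat\mu_iu_i)\pl_iF+\frac{\la_i}2\big(\pl_i^2F+\kappa_{1,i}(\pl_iF)^2\big)\\
&\hspace{4em}+\frac{\mu_iu_i}2\big(\pl_i^2F+\kappa_{2,i}(\pl_iF)^2\big)\Big]+\hat h\cdot x-\varrho F .
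\end{align*}
If the first coefficient has the right sign, the second matters only where the first vanishes.

\begin{lemma}[expansion]\label{lem:exp}
Let $F\in C^2(\R^I)$, $\chi\in C^1(\R^I)$ and $c\in\R$, and let $K\subset\calX\times\U\times\{0,1\}^I$ be closed. Suppose that $\calB F\le0$ on $K$, and that $z=0$ and $\calC(F,\chi)<c$ at every point of $K$ where $\calB F=0$. Then $\calG^n(F+n^{-1/2}\chi)<c$ on $K$ for all large $n$. The statement remains true with all three inequalities reversed.
\end{lemma}

Lemmas \ref{lem:ver} and \ref{lem:exp} are proved in Section \ref{sec:proofs}. The next lemma chooses $\chi$ so that $\calC$ hardly depends on the allocation. We write $\|\Phi\|$ for the largest absolute value on $\calX$ of $\Phi$ and of its derivatives of orders one and two.

\begin{lemma}[corrector]\label{lem:cor}
For every $\eta>0$ there is a polynomial $\chi_\eta$ such that
\[
\big|\calC(\bar V+\Phi,\chi_\eta)(x,u)-\calA V(w)-\hat h\cdot x\big|\le\eta+C\big(\|\Phi\|+\|\Phi\|^2\big)
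\]
for all $\Phi\in C^2(\R^I)$, all $x\in\calX$, and all $u\in\U$ with $\sum_iu_i=1$.
\end{lemma}

\begin{proof}
The difference $\calC(\bar V+\Phi,\chi)-\calC(\bar V,\chi)$ does not involve $\chi$ and is bounded in absolute value by $C(\|\Phi\|+\|\Phi\|^2)$. So we may take $\Phi=0$. We have $\pl_i\bar V=\theta_iV'(w)$ and $\pl_i^2\bar V=\theta_i^2V''(w)$. By \eqref{coef} and $\mu_i\rho_i=\la_i$, it follows that $\calC(\bar V,0)(x,\rho)=\calA V(w)+\hat h\cdot x$. Since $\calC$ is affine in $u$,
\[
\calC(\bar V,0)(x,u)=\calA V(w)+\hat h\cdot x+\sum_i(u_i-\rho_i)q_i(w),\qquad
q_i=\theta_i\Big(\frac{V''+\kappa_{2,i}(V')^2}2-\hat\mu_iV'\Big).
\]
Choose polynomials $p_i$ with $|p_i-q_i|\le\eta/2$ on $[0,b]$, and let
\[
\chi_\eta(x)=\sum_jy_j\,p_j(w).
\]
Because $\sum_i(\rho_i-u_i)=0$,
\[
\sum_i(\la_i-\mu_iu_i)\pl_i\chi_\eta=\sum_i(\rho_i-u_i)\Big[p_i(w)+\sum_jy_jp_j'(w)\Big]=\sum_i(\rho_i-u_i)p_i(w).
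\]
What remains is $\sum_i(u_i-\rho_i)(q_i-p_i)(w)$, and its absolute value is at most $\eta$.
\end{proof}

\subsection{Proof of \eqref{lower}}\label{sec:low}
Fix $\eta\in(0,1)$ and let
\[
f(w)=(1-\eta)V(w)+\eta rw/2,\qquad F(x)=f(w),\qquad F^n=F+n^{-1/2}\chi_\eta .
\]
Then $\|F-\bar V\|\le C\eta$, and $0<f'<r$ on $[0,b]$. On $K=\calX\times\U\times\{0\}$ we have
\[
\calB F=\Big(1-\sum_iu_i\Big)f'(w)\ge0,
\]
with equality only if $\sum_iu_i=1$. At such points, Lemma \ref{lem:cor} and Proposition \ref{prop:hjb} give
\[
\calC(F,\chi_\eta)>\calA V(w)+h(w)-C\eta\ge-C\eta .
\]
By Lemma \ref{lem:exp}, $\calG^nF^n>-C\eta$ on $K$ for large $n$.

Next, $\pl_iF<\theta_ir\le\hat r_i$ on the compact set $\calX$. Hence the gradient condition of Lemma \ref{lem:ver}(i) holds for $F^n$ when $n$ is large. That lemma gives $V^n\ge F^n-C\eta/\varrho$ on $\calX^n$. Letting $n\to\infty$ and then $\eta\to0$ proves \eqref{lower}. \qed

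\subsection{Proof of \eqref{upper}}

\subsubsection{The test function}
Let $\ph(s)=(s^+)^3$, which is of class $C^2$. With positive constants $M_1,M_2$ chosen below, independently of $\delta$, put $F=\bar V+\Phi+\Lambda$, where
\begin{align*}
\Phi(x)&=M_1\delta\Big(\frac{w^2}a-w\Big)+\delta\sum_i\ph(y_i)\,\ph(y_i+\alpha_i-w),\\
\Lambda(x)&=\frac{M_2}{\delta^2}\Big[\sum_i\ph(y_i-\theta_i\hat a_i)+\frac1{\rho_{i^*}}\ph(w-\alpha_0)\Big].
\end{align*}
The first term of $\Phi$ makes the boundary conditions at $0$ and $a$ strict. The second is the Lyapunov function for state-space collapse. The boundary layer $\Lambda$ pays for rejections at full buffers. On $\calX$ we have $y_i-\theta_i\hat a_i\le\theta_i\delta$ and $w-\alpha_0\le\delta\sum_j\theta_j$. Also, $a\ge\beta\wedge(b/2)$. Therefore
\begin{equation}\label{small}
\|\Phi\|\le C\delta,\qquad 0\le\Lambda\le C\delta\ \text{ on }\calX .
\end{equation}

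Let $F_i$ and $F_w$ be the partial derivatives of the formula for $F$ when $y_1,\dots,y_I,w$ are treated as independent variables. Thus $\pl_iF=\theta_i(F_i+F_w)$, where
\begin{align*}
F_i&=\delta\big[\ph'(y_i)\ph(y_i+\alpha_i-w)+\ph(y_i)\ph'(y_i+\alpha_i-w)\big]+\frac{M_2}{\delta^2}\ph'(y_i-\theta_i\hat a_i),\\
F_w&=V'(w)+M_1\delta\Big(\frac{2w}a-1\Big)-\delta\sum_i\ph(y_i)\ph'(y_i+\alpha_i-w)+\frac{M_2}{\delta^2\rho_{i^*}}\ph'(w-\alpha_0).
\end{align*}
We claim that $M_1$ and $M_2$ can be chosen so that, on $\calX$:
\begin{enumerate}
\item[(F1)] $F_i\ge0$, and $F_i>0$ exactly when $y_i>g_i(w)$;
\item[(F2)] $F_w<0$ at $x=0$;
\item[(F3)] $\rho_{i^*}(F_w-r)>M_2\delta^{-2}\ph'(w-\alpha_0)$ when $w\ge a$;
\item[(F4)] $F_i+F_w>\hat r_i\mu_i$ when $x_i\ge\hat b_i-\delta/2$.
\end{enumerate}
Property (F1) is read off the formula for $F_i$. Property (F2) holds because $F_w=-M_1\delta$ at $x=0$.

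For (F3), recall that $V'=r$ on $[\beta,b]$, that $\beta-a\le C\delta$, and that $V''$ is bounded. So there is a constant $C_0$, independent of $\delta$, such that $V'\ge r-C_0\delta$ on $[a,b]$ and the third term of $F_w$ is at least $-C_0\delta$ on $\calX$. Take $M_1>2C_0$.

Finally, $F_w\ge-(M_1+C_0)\bar\delta$ on $\calX$, while $x_i\ge\hat b_i-\delta/2$ implies $F_i\ge\frac34M_2\theta_i^2$. A large $M_2$ therefore gives (F4).

\subsubsection{State-space collapse}
We show that $\calB F\le0$ on $\calK$, and that at points of $\calK$
\begin{equation}\label{zero}
\calB F=0\quad\Longrightarrow\quad \sum_iu_i=1,\quad z=0,\quad y_i\le g_i(w)\ \text{ for all }i .
\end{equation}
In the present notation,
\begin{equation}\label{BF}
\calB F=\Big(1-\sum_iu_i\Big)F_w+\sum_i(\rho_i-u_i)F_i+\sum_i\rho_iz_i(\hat r_i\mu_i-F_i-F_w).
\end{equation}
By (K1) and (F2), the first term is zero if $\sum_iu_i=1$ and negative otherwise. By (K4), (F1), (F3) and (F4), the $i$-th summand of the last sum is zero if $z_i=0$ and negative otherwise. By (K2) and (F1), the $i$-th summand of the middle sum is zero if $y_i\le g_i(w)$ and negative otherwise, with one possible exception: $i=I$, $x\ge\hat a$ and $y_I>g_I(w)$.

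It remains to see that $\calB F<0$ in this exceptional case. Since $\alpha_I=0$ and $y_I\le w$, the first bracket in $F_I$ vanishes, and $y_I>g_I(w)$ means that $y_I>\theta_I\hat a_I$. From $x\ge\hat a$ we get $w-\alpha_0\ge y_I-\theta_I\hat a_I>0$. Thus $w>a$, and $z_{i^*}=1$ by (K3). By (F3),
\[
(\rho_I-u_I)F_I\le\frac{M_2}{\delta^2}\ph'(y_I-\theta_I\hat a_I)\le\frac{M_2}{\delta^2}\ph'(w-\alpha_0)<\rho_{i^*}(F_w-r).
\]
The summand with index $i^*$ in the last sum of \eqref{BF} is at most $-\rho_{i^*}(F_w-r)$, so it outweighs the exceptional term. This proves both assertions.

\subsubsection{Bound for the cost}
Consider a point of $\calK$ at which $\calB F=0$. By \eqref{zero} we have $x\le\hat a$, so $\Lambda$ and its first two derivatives vanish at $x$. Since $z=0$, (K3) gives $w\le a\le\beta$, and so $\calA V(w)=-h(w)$. Lemma \ref{lem:cor} with $\eta=\delta$, together with \eqref{small} and \eqref{hold}, now yields
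\[
\calC(F,\chi_\delta)=\calC(\bar V+\Phi,\chi_\delta)\le\hat h\cdot x-h(w)+C\delta<C'\delta ,
\]
with $C'$ independent of $\delta$. By Lemma \ref{lem:exp}, $\calG^n(F+n^{-1/2}\chi_\delta)<C'\delta$ on $\calK$ for large $n$. For such $n$, enlarged if necessary so that $n^{-1/2}\le\delta/2$, Lemmas \ref{lem:pol} and \ref{lem:ver}(ii) give
\[
\sup_\Q J^n(x,U^{n,\delta},R^{n,\delta},\Q)\le F(x)+n^{-1/2}\chi_\delta(x)+C'\delta/\varrho,\qquad x\in\calX^n .
\]
By \eqref{small}, $F\le\bar V+C\delta$ on $\calX$. This proves \eqref{upper}, and with it Theorem \ref{thm:main}. \qed

\subsection{The maximizer's asymptotic behavior}
The proof also exhibits a nearly optimal strategy for the maximizer, namely the feedback rule \eqref{psi} below applied to the function $F^n$ of Section \ref{sec:low}. The same rule works against every control. For fixed $\eta$ it takes the form
\[
\psi_{1,i}=\la^n_i+\sqrt n\,\kappa_{1,i}\rho_if'(w)+O(1),\qquad \psi_{2,i}=\mu^n_i-\sqrt n\,\kappa_{2,i}f'(w)+O(1).
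\]
The rates thus move only by $O(\sqrt n)$, and the system remains critically loaded.

\section{Future outlook}\label{sec:out}
\begin{enumerate}
\item The argument relies on the Markov structure of the queue. It does not cover renewal arrivals or general service times, an extension proposed in \cite{C1}.
\item Lemma \ref{lem:exp} is proved by compactness and gives no rate in $n$. A rate would require control of the $o(\sqrt n)$ terms in \eqref{rates} and quantitative versions of Lemmas \ref{lem:exp} and \ref{lem:cor}.
\end{enumerate}

\section{Proofs}\label{sec:proofs}

\noindent{\bf Proof of Lemma \ref{lem:ver}.}
Fix an admissible control, which in part (ii) is the candidate policy, and a measure $\Q$ with finite penalties. Taking $\kappa=\Delta=1$ in \eqref{dual} gives $\psi\le\ell(\psi,\la)+(e-1)\la$. Hence
\begin{equation}\label{int}
\E^\Q\int_0^\infty e^{-\varrho t}(\psi_{1,i}+\psi_{2,i}U_i)\,dt<\infty .
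\end{equation}
Let $N=F(\hat X^n)+\hat r\cdot\hat R$. Since $F(\hat X^n)$ is bounded, integration by parts gives
\[
\int_0^\infty e^{-\varrho t}\hat r\cdot d\hat R=F(x)+\int_0^\infty e^{-\varrho t}\big(dN-\varrho F(\hat X^n)\,dt\big).
\]
Evaluate $\Delta_{1,i}$ and $\Delta_{2,i}$ at $\hat X^n(t-)$, with $z=0$ in part (i) and $z=z^n(\hat X^n(t-))$ in part (ii). These processes are bounded and predictable. In part (ii),
\[
dN=\sum_i\big(\Delta_{1,i}\,dA^n_i+\Delta_{2,i}\,dD^n_i\big).
\]
In part (i) the same relation holds with ``$\ge$''. Indeed, a rejection may be viewed as an admission followed by a removal, and since $\pl_iF\le\hat r_i$, removing a customer never decreases $N$.

By \eqref{int}, we may replace $dA^n_i$ by $\psi_{1,i}\,dt$ and $dD^n_i$ by $\psi_{2,i}U_i\,dt$ under the expectation. We conclude that $J^n$ is at least (in part (i)) or equal to (in part (ii))
\begin{align*}
F(x)+\E^\Q\int_0^\infty e^{-\varrho t}\Big\{\hat h\cdot\hat X^n-\varrho F(\hat X^n)&+\sum_i\Big[\psi_{1,i}\Delta_{1,i}-\frac{\ell(\psi_{1,i},\la^n_i)}{\kappa_{1,i}}\Big]\\
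&+\sum_iU_i\Big[\psi_{2,i}\Delta_{2,i}-\frac{\ell(\psi_{2,i},\mu^n_i)}{\kappa_{2,i}}\Big]\Big\}dt .
\end{align*}
By \eqref{dual}, for almost every $t$ the expression in braces is at most $\calG^nF(\hat X^n,U,z)$. This proves (ii). The expression equals $\calG^nF(\hat X^n,U,z)$ when
\begin{equation}\label{psi}
\psi_{1,i}=\la^n_i\,e^{\kappa_{1,i}\Delta_{1,i}},\qquad \psi_{2,i}=\mu^n_i\,e^{\kappa_{2,i}\Delta_{2,i}} .
\end{equation}
These intensities are predictable, positive and take finitely many values. They therefore define an allowed measure with finite penalties, and (i) follows. \qed

\medskip\noindent{\bf Proof of Lemma \ref{lem:exp}.}
Write $F^n=F+n^{-1/2}\chi$. By Taylor's formula, uniformly on $\calX$,
\[
F^n(x\pm n^{-1/2}e_i)-F^n(x)=\pm n^{-1/2}\pl_iF+n^{-1}\big(\tfrac12\pl_i^2F\pm\pl_i\chi\big)+o(n^{-1}).
\]
Also, $(e^{\kappa\Delta}-1)/\kappa=\Delta+\frac12\kappa\Delta^2+O(|\Delta|^3)$ as $\Delta\to0$. Substituting these expansions and \eqref{rates} into the definition of $\calG^n$ gives, uniformly on $\calX\times\U\times\{0,1\}^I$,
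\begin{equation}\label{expand}
\calG^nF^n=\sqrt n\,\calB F+O(1),\qquad\text{and}\qquad
\calG^nF^n=\sqrt n\,\calB F+\calC(F,\chi)+o(1)\ \text{ if }z=0 .
\end{equation}
Suppose that, for infinitely many $n$, $\calG^nF^n(\xi_n)\ge c$ at some $\xi_n\in K$. Pass to a subsequence along which $\xi_n\to\xi\in K$. By the first part of \eqref{expand}, $\calB F(\xi_n)\ge-O(n^{-1/2})$, and so $\calB F(\xi)=0$. Then the $z$-component of $\xi$ is zero, and hence so is that of $\xi_n$ for large $n$. Since $\calB F(\xi_n)\le0$, the second part of \eqref{expand} gives $c\le\calC(F,\chi)(\xi)$. This contradicts the hypothesis. The proof with reversed inequalities is the same. \qed

\begin{thebibliography}{99}\small
\bibitem{AG} B. Ata and I. Gurvich. On optimality gaps in the Halfin--Whitt regime. \emph{Ann. Appl. Probab.} 22:407--455, 2012.
\bibitem{ACR} R. Atar, E. Castiel and M. I. Reiman. Parallel server systems under an extended heavy traffic condition: a lower bound. arXiv:2201.07855.
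\bibitem{AC} R. Atar and A. Cohen. Asymptotically optimal control for a multiclass queueing model in the moderate deviation heavy traffic regime. \emph{Ann. Appl. Probab.} 27:2862--2906, 2017.
\bibitem{AMR} R. Atar, A. Mandelbaum and M. I. Reiman. Scheduling a multi class queue with many exponential servers: asymptotic optimality in heavy traffic. \emph{Ann. Appl. Probab.} 14:1084--1134, 2004.
\bibitem{AS} R. Atar and M. Shifrin. An asymptotic optimality result for the multiclass queue with finite buffers in heavy traffic. \emph{Stoch. Syst.} 4:556--603, 2014.
\bibitem{BGH} A. Braverman, I. Gurvich and J. Huang. On the Taylor expansion of value functions. \emph{Oper. Res.} 68:631--654, 2020.
\bibitem{Br} P. Br\'emaud. \emph{Point Processes and Queues: Martingale Dynamics}. Springer, 1981.
\bibitem{BG} A. Budhiraja and A. P. Ghosh. Diffusion approximations for controlled stochastic networks: an asymptotic bound for the value function. \emph{Ann. Appl. Probab.} 16:1962--2006, 2006.
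\bibitem{C1} A. Cohen. Asymptotic analysis of a multiclass queueing control problem under heavy traffic with model uncertainty. \emph{Stoch. Syst.} 9:359--391, 2019. arXiv:1710.00968.
\bibitem{C2} A. Cohen. Brownian control problems for a multiclass M/M/1 queueing problem with model uncertainty. \emph{Math. Oper. Res.} 44:739--766, 2019. arXiv:1702.06479.
\bibitem{CS} A. Cohen and S. Saha. Asymptotic optimality of the generalized $c\mu$ rule under model uncertainty. \emph{Stochastic Process. Appl.} 136:206--236, 2021.
\bibitem{DE} P. Dupuis and R. S. Ellis. \emph{A Weak Convergence Approach to the Theory of Large Deviations}. Wiley, 1997.
\bibitem{ES} A. Eryilmaz and R. Srikant. Asymptotically tight steady-state queue length bounds implied by drift conditions. \emph{Queueing Syst.} 72:311--359, 2012.
\bibitem{Ev} L. C. Evans. The perturbed test function method for viscosity solutions of nonlinear PDE. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111:359--375, 1989.
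\bibitem{FK} J. Feng and T. G. Kurtz. \emph{Large Deviations for Stochastic Processes}. American Mathematical Society, 2006.
\bibitem{Har} J. M. Harrison. Brownian models of queueing networks with heterogeneous customer populations. In \emph{Stochastic Differential Systems, Stochastic Control Theory and Applications}, 147--186. Springer, 1988.
\bibitem{HT} J. M. Harrison and M. I. Taksar. Instantaneous control of Brownian motion. \emph{Math. Oper. Res.} 8:439--453, 1983.
\bibitem{Ku} H. J. Kushner. \emph{Approximation and Weak Convergence Methods for Random Processes}. MIT Press, 1984.
\bibitem{MK} L. F. Martins and H. J. Kushner. Routing and singular control for queueing networks in heavy traffic. \emph{SIAM J. Control Optim.} 28:1209--1233, 1990.
\bibitem{PKH} E. Plambeck, S. Kumar and J. M. Harrison. A multiclass queue in heavy traffic with throughput time constraints: asymptotically optimal dynamic controls. \emph{Queueing Syst.} 39:23--54, 2001.
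\end{thebibliography}

\end{document}
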